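# The Poisson problem for elastic plates: a short proof and a corrected statement

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the Willmore energy attains its minimum among branched disks with prescribed boundary, boundary Gauss map and area, and that minimisers are $C^{1,\alpha}$ up to the boundary. Da Lio, Palmurella and Rivière stated such a theorem for the total curvature energy, with interior branch points only. That statement is false, already for a flat circle. We give counterexamples and prove a sharp replacement.

## 1. Introduction

Let $A$ be the second fundamental form of a surface in $\mathbb R^m$, $m\ge3$. Let $A^\circ$ be its trace-free part, $H=\frac12\operatorname{tr}A$, and $K$ the Gauss curvature. The Germain–Willmore energy and the total curvature energy are
$$W=\int|H|^2d\mu,\qquad E=\int|A|^2d\mu .$$
Pointwise,
$$|A|^2=4|H|^2-2K=2|A^\circ|^2+2K,\qquad |A|^2\ge 2|H|^2\ge2K,\qquad |A|^2\ge2|K|. \tag{1}$$

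Identify the oriented plane with orthonormal frame $e_1,e_2$ with the matrix $J=e_2e_1^T-e_1e_2^T$, and let $\mathbb G$ be the set of these matrices. The *data* are a regular $C^{1,1}$ Jordan curve $\Gamma\subset\mathbb R^m$ and a Lipschitz field $J_0:\Gamma\to\mathbb G$ of planes tangent to $\Gamma$. Let $D$ be the unit disc, with coordinate $z=x+iy$.

**Definition.** A *disk* is a pair $(\Phi,J)\in W^{1,2}(D;\mathbb R^m\times\mathbb G)$ such that
$$\Phi_y=J\Phi_x,\qquad \Phi_x=-J\Phi_y, \tag{2}$$
the trace of $\Phi$ is a continuous, weakly monotone parametrisation of $\Gamma$ (in either direction), and the trace of $J$ is $J_0\circ\Phi$.

Thus $\Phi$ is conformal and $J$ is its Gauss map. Lemma 2 will show that $\Phi$ is a Lipschitz $W^{2,2}$ immersion with finitely many branch points in $\overline D$. Let $\mathcal C(a)$ be the set of disks of area $a$. Let $\mathcal C^*(a)$ consist of those that are $C^1$ immersions of $\overline D$ minus finitely many *interior* points.

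### Previous results

Schätzle [Sc] constructed branched Willmore surfaces with smooth clamped boundary and no area constraint. For bubble-tree compactness, see [CL, MR] for closed surfaces and [GWZ] for free boundaries.

The only general treatment of our problem that I know is by Da Lio, Palmurella and Rivière [DPR]. I refer throughout to its arXiv version. For $C^{1,1}$ data with $\mathcal C^*(a)\neq\emptyset$, their Theorem 1.2 asserts that $E$ has a minimiser in $\mathcal C^*(a)$. Their Theorem 1.3 asserts that minimisers are $C^{1,\alpha}(\overline D)$, have Hölder continuous Gauss map $\vec n$, and satisfy
$$\operatorname{div}\big(\nabla H-3\pi_{\vec n}\nabla H+\star(\nabla^\perp\vec n\wedge H)+c\nabla\Phi\big)=0 \tag{3}$$
in $\mathcal D'(D)$.

### Results

**The existence theorem of [DPR] cannot be proved as stated, because it is false** (Theorem D). The Poisson problem itself, which concerns $W$, is solvable for all admissible data.

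**Theorem A.** *If $\mathcal C(a)\ne\emptyset$, then $W$ attains its minimum on $\mathcal C(a)$.*

**Theorem B.** *Let $e(a)=\inf_{\mathcal C(a)}E$, and suppose $\mathcal C(a)\ne\emptyset$. Then $e(a)\le e(a')+8\pi$ for all $a'<a$. Either $e(a)$ is attained, or there is $a'<a$ such that $e(a')$ is attained and $e(a)=e(a')+8\pi$. In particular, $e(a)$ is attained if $e(a)<8\pi$.*

So the infimum of $E$ is always realised by a disk, or by a disk together with one round sphere.

**Theorem C.** *Let $\Phi$ minimise $W$ or $E$, in $\mathcal C(a)$ or in $\mathcal C^*(a)$. Then $\Phi\in C^{1,\alpha}(\overline D)$ and $J\in C^{0,\alpha}(\overline D)$ for some $\alpha>0$. Moreover, there is $c\in\mathbb R$ such that*
$$\tfrac{d}{dt}\big|_{t=0}(W-c\operatorname{Area})(\Phi+t\xi)=0$$
*for every $\xi\in C_c^\infty(D;\mathbb R^m)$ that is constant near each branch point.*

By the first variation formula of [Ri], this is (3) away from the branch points, with zero flux around each interior one.

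Each departure from the statements of [DPR] is necessary.

**Theorem D.** *In each of the following cases $\mathcal C^*(a)\neq\emptyset$.*

1. *Let $\Gamma$ be a unit circle, $J_0$ constant and $a\ge80\pi$. The infimum of $E$, over $\mathcal C^*(a)$ or $\mathcal C(a)$, is $8\pi$ and is not attained.*
2. *For certain $C^2$ data in $\mathbb R^4$ and a certain $a$, neither $W$ nor $E$ has a minimiser in $\mathcal C^*(a)$. The minimiser in $\mathcal C(a)$ has a boundary branch point.*
3. *For certain analytic data in $\mathbb R^4$ and a certain $a$, a minimiser of $E$ in $\mathcal C^*(a)$ violates (3) in $\mathcal D'(D)$.*

In [DPR], the proof of Lemma 3.9 does not check the area of the limit. Lemma A.15 overlooks the boundary model $z^3$. The end of Section 4 allows Dirac masses but not their derivatives.

### What is simpler

We treat $J$ as an independent unknown. The system (2) passes directly to weak limits, so no uniform estimate on conformal factors is needed. A reflection reduces the boundary analysis to the ordinary Wente inequality. This removes the Neumann versions of the Brezis–Merle and Wente estimates used in [DPR].

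For regularity, one explicit formula replaces the biharmonic comparison maps. It handles interior, boundary and branch points together, so no theory of Willmore singularities is needed either.

Several ideas are borrowed.

- Equation (2) is basic in quaternionic surface theory [BFLPP, OS].
- The interior case of Lemma 2 is known [MS, He, KL].
- Lemma 3, and regularity by comparison and hole filling, follow Simon [Si].
- Bauer and Kuwert [BK] excluded degeneration by a strict gluing inequality, which does not allow round spheres. Our Lemma 7 uses a catenoidal bridge; compare [KM].
- Boundary branch points of minimal surfaces are classical; see [Gu].

### Standard tools

**(T1) Wente's inequality** [He, §3.1]. On a Jordan domain, let $f,g\in W^{1,2}$. The solution of $\Delta u=f_xg_y-f_yg_x$ with zero boundary values is in $W^{1,2}_0$ and is continuous up to the boundary. It satisfies $\|u\|_\infty\le C\|\nabla f\|_2\|\nabla g\|_2$, with $C$ universal.

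**(T2) Frames** [He, Lemma 5.1.4]. A $W^{1,2}$ map from a disc to $\mathbb G$ with small Dirichlet energy has a $W^{1,2}$ orthonormal frame.

**(T3) Courant–Lebesgue** [St]. Consider maps on $D$ with bounded Dirichlet energy. For each map, each $p\in\overline D$ and $r<1$, some arc $D\cap\partial B_\rho(p)$ with $r^2<\rho<r$ has image of length at most $C|\log r|^{-1/2}$. If the traces are monotone parametrisations of $\Gamma$ normalised at three points, they are equicontinuous.

**(T4) Morrey's potential estimate.** If $v_{\bar z}=g$ and $\int_{B_r}|g|^2\le Cr^{2\alpha}$ on all balls, with $0<\alpha<1$, then $v$ is locally $C^{0,\alpha}$.

**(T5) Reparametrisation.** Call a Lipschitz map $\Psi$ a *competitor* if $0<|\nabla\Psi|^2\le C|\Psi_x\wedge\Psi_y|$ a.e., its Gauss map $J_\Psi$ is in $W^{1,2}$, and it satisfies the boundary conditions. By the measurable Riemann mapping theorem and the quasiconformal invariance of $W^{1,2}$ [AIM], a change of variables turns $\Psi$ into a disk with the same area and energies. This change is a $C^1$ diffeomorphism, up to the boundary, wherever the Beltrami coefficient is Hölder continuous (Korn–Lichtenstein, Kellogg).

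Throughout, $\chi$ is a smooth radial cut-off, supported in $B_1$ and equal to $1$ on $B_{1/2}$. Wedge products of vector-valued forms include the scalar product.

## 2. The structure of disks

By (2),
$$\Delta\Phi=J_y\Phi_x-J_x\Phi_y .$$
So (T1) shows that every disk is continuous on $\overline D$.

Let $\Omega=D\cap B_r(p)$ and let $L$ be the length of $\Phi|_{\partial\Omega}$. For $\psi\in W^{1,2}(\Omega;\mathbb R^m)\cap C(\overline\Omega)$, Stokes' theorem gives
$$\Big|\int_\Omega\nabla\psi\cdot\nabla\Phi+\psi\cdot\Delta\Phi\Big|=\Big|\int_\Omega d(J\psi)\wedge d\Phi\Big|\le L\max_{\partial\Omega}|\psi| . \tag{4}$$
To justify this, map $\Omega$ conformally to $D$ and replace $J\psi$ and $\Phi$ by the harmonic extensions of their traces. The middle integral does not change.

**Lemma 1.** *For each disk there are $C,\beta>0$ with $\int_{D\cap B_r(p)}|\nabla\Phi|^2\le Cr^{2\beta}$ for all $p\in\overline D$ and $r>0$.*

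*Proof.* Put $M(r)=\|\nabla\Phi\|_{L^2(\Omega)}$ and $\eta=\|\nabla J\|_{L^2(\Omega)}$, and take $q\in\Phi(\partial\Omega)$. By (T1) and the maximum principle, $|\Phi-q|\le L+C\eta M$ on $\Omega$. Then (4) with $\psi=\Phi-q$ gives
$$M^2\le L^2+C\eta M(L+\eta M).$$
Hence $M\le CL$ for small $r$, uniformly in $p$. A short arc of $\Gamma$ is at most twice as long as its chord, so $L\le3\int_{D\cap\partial B_r(p)}|\nabla\Phi|$ for a.e. small $r$. Thus $M^2\le Cr(M^2)'$, and we integrate. ∎

**Flattening the data.** Near a point of $\Gamma$, let $\gamma(s)$ be an arclength parametrisation. Choose a Lipschitz orthogonal matrix $T(s)$ with columns $\tau=\gamma'$, $\nu_2=J_0\tau$, $\nu_3,\dots,\nu_m$. The map
$$G(s,y_2,\dots,y_m)=\gamma(s)+\sum_{j\ge2}\int_s^{s+y_j}\nu_j(t)\,dt$$
is $C^{1,1}$, and $DG(s,0)=T(s)$. Let $\mathbf b_1,\dots,\mathbf b_m$ be the standard basis. The local inverse $F$ of $G$ sends $\Gamma$ into $\mathbb R\mathbf b_1$, and sends $J_0$ to the plane with frame $\mathbf b_1,\mathbf b_2$.

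A *chart* at a point of $\overline D$ is a Möbius coordinate $z$ centred there. Its range is a small disc $B$, or a small upper half-disc $B^+$ with diameter $I$.

**Lemma 2.** *At every point of $\overline D$, a disk has a chart in which*
$$\Phi_z=z^{k-1}V,\qquad k\in\{1,2,\dots\},\quad V\in W^{1,2},\quad |V|\text{ continuous and positive}.$$
*At a boundary point $k$ is odd, and $T^{-1}V\in\mathbb R(\mathbf b_1-i\mathbf b_2)$ on $I$.*

*Proof.* **Interior points.** Take a frame $e_1,e_2$ of $J$ by (T2). Put $\theta^j=e_j\cdot d\Phi$ and $\omega=e_1\cdot de_2$. By (2), there is $f\in L^2$ with $\theta^1+i\theta^2=f\,dz$ and $2\Phi_z=f(e_1-ie_2)$. Since $d\theta^j=de_j\wedge d\Phi$, we have in distributions
$$d\theta^1=-\omega\wedge\theta^2,\qquad d\theta^2=\omega\wedge\theta^1 . \tag{5}$$
Equivalently, $f_{\bar z}=cf$, where $c=i\,e_1\cdot\partial_{\bar z}e_2\in L^2$.

Let $w\in W^{1,2}$ be the Cauchy transform of $c$, so that $w_{\bar z}=c$. Then
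$$\Delta\operatorname{Re}w=\partial_ye_1\cdot\partial_xe_2-\partial_xe_1\cdot\partial_ye_2 ,$$
so $\operatorname{Re}w$ is continuous by (T1). Hence $e^{\pm w}\in W^{1,2}\cap L^\infty$ locally, and the product rule shows that $h=e^{-w}f$ is holomorphic. Thus
$$2\Phi_z=h\,e^w(e_1-ie_2). \tag{6}$$

**Boundary points.** Put $\sigma=F^1\circ\Phi$ and write $T$ for $T(\sigma)$. The map $T^{-1}JT$ is constant on $I$. Extend it by this constant to the lower half-disc $B^-$, and take a frame $\tilde e$ on $B$ by (T2). On $B^-$, this frame differs from $(\mathbf b_1,\mathbf b_2)$ by a rotation in $W^{1,2}(B^-;S^1)$. Undoing the even extension of that rotation, we arrange $\tilde e=(\mathbf b_1,\mathbf b_2)$ on $B^-$. On $B^+$ we use the frame $e_j=T\tilde e_j$ of $J$.

Extend the form $\theta^1$ evenly, and $\theta^2,\omega$ oddly, under $z\mapsto\bar z$. We claim that (5) holds across $I$. For the first equation, extend $e_1$ and $\Phi$ evenly. For the second, it suffices that
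$$\int_{B^+}d(\varphi e_2)\wedge d\Phi=0\qquad\text{for all }\varphi\in C_c^\infty(B).$$
This integral depends only on the traces on $I$, so we may replace $e_2,\Phi$ by $\nu_2(\sigma),\gamma(\sigma)$. The integrand then vanishes, because $\nu_2\cdot\tau=0$ and $d\sigma\wedge d\sigma=0$.

So $f_{\bar z}=cf$ on $B$, where $f(\bar z)=\overline{f(z)}$ and $c(\bar z)=\overline{c(z)}$. On all of $B$,
$$c\,1_{B^+}=i\,\tilde e_1\cdot\partial_{\bar z}\tilde e_2+O(|\nabla\Phi|)1_{B^+}.$$
The Cauchy transform $w_0$ of this function has continuous real part. For the first term this follows from (T1) as before, and for the second from Lemma 1 and (T4). Put $w(z)=w_0(z)+\overline{w_0(\bar z)}$. Then (6) holds again, with $h$ holomorphic on $B$, and with $h$ and $w$ real on $I$.

**Conclusion.** By (6), the set of points near which $\Phi$ is constant is open and closed in $\overline D$, hence empty. So $h=z^{k-1}h_0$ with $h_0(0)\ne0$, and we take $V=\frac12h_0e^w(e_1-ie_2)$. On $I$ we have $\Phi_x=he^w\tau$, so monotonicity forces $k$ to be odd. ∎

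Write $e^\lambda=|\Phi_x|$, so that $\Delta\Phi=2e^{2\lambda}H$. With Hilbert–Schmidt norms,
$$|A|^2e^{2\lambda}=\tfrac12|\nabla J|^2,\qquad |H|^2e^{2\lambda}=\tfrac14|(J_x+J_yJ)J|^2 . \tag{7}$$
Indeed, the last matrix sends $\Phi_x$ to $-\Delta\Phi$, sends $\Phi_y$ to $J\Delta\Phi=0$, and kills normal vectors.

**Gauss–Bonnet.** Let $N$ be the sum of $k-1$ over interior branch points and of $(k-1)/2$ over boundary branch points. It is a nonnegative integer. Orient $\Gamma$ by $\Phi$ and put $\kappa=\int_\Gamma\tau'\cdot J_0\tau\,ds$. Then
$$\int K\,d\mu=2\pi(1+N)-\kappa . \tag{8}$$
To see this, let $P=\prod_p(z-p)^{k_p-1}$. Normalising $\Phi_z/P$ gives a global $W^{1,2}$ frame $e_1-ie_2$, and $K\,d\mu=de_1\wedge de_2$. Along $\partial D$ the angle from $e_1$ to $\tau$ is $\arg(izP)$, which increases by $2\pi(1+N)$. Stokes' theorem gives (8).

Reversing $\Gamma$ changes the sign of $\kappa$. So (1) and (8) give:

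- **(G1)** Every disk satisfies $E\le4W+2|\kappa|$.
- **(G2)** If two disks traverse $\Gamma$ in the same direction, their integrals $\int K\,d\mu$ agree modulo $2\pi$.
- **(G3)** If they traverse it in opposite directions, their Willmore energies add up to at least $4\pi$.

**Lemma 3.** *If $q\in\Phi(\Omega)$ has distance $d>0$ from $\Phi(\partial\Omega)$, then $W(\Phi;\Omega)\ge4\pi-2L/d$.*

*Proof.* By density, assume $q=\Phi(z_0)$, where $\Phi$ has at $z_0$ a conformal differential with factor $e^{\lambda(z_0)}>0$. Put $X=\Phi-q$ and $\psi=X/(|X|^2+t^2)$, with normal part $\psi^\perp$. Then (4) gives
$$\int_\Omega\Big(\frac{2t^2}{(|X|^2+t^2)^2}+2|\psi^\perp|^2+2H\cdot\psi^\perp\Big)d\mu\le \frac Ld .$$
The last two terms add up to at least $-|H|^2/2$. Rescaling at $z_0$ and using Fatou's lemma, the integral of the first has lower limit at least $2\pi$ as $t\to0$. ∎

## 3. Compactness

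**Lemma 4.** *Let $\Phi_j\in\mathcal C(a)$ have bounded Willmore energy. There are a subsequence and a disk $\Phi$ of area $a'\le a$ with*
$$W(\Phi)\le\liminf W(\Phi_j),\qquad E(\Phi)\le\liminf E(\Phi_j).$$
*If $a'<a$, one may add $4\pi$ and $8\pi$ respectively to the left-hand sides.*

*Proof.* Normalise at three boundary points. By (G1), (7) and (T3), a subsequence of $(\Phi_j,J_j)$ converges to some $(\Phi,J)$ weakly in $W^{1,2}$, almost everywhere, and uniformly on $\partial D$. Since $J_j\to J$ boundedly, (2) passes to the limit, so $\Phi$ is a disk. By (7), both energies are lower semicontinuous on every open subset of $D$.

Suppose first that the $\Phi_j$ are equicontinuous on $\overline D$. They then converge uniformly. Applying (4) to $\Phi_j$ with $\psi=\Phi_j-\Phi$, we get
$$\Big|\int_D\nabla\Phi_j\cdot\nabla(\Phi_j-\Phi)\Big|\le C\|\Phi_j-\Phi\|_\infty\to0 .$$
Hence $a'=a$.

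Otherwise, along a subsequence, there are $z_j,z_j'\to p$ in $\overline D$ with $|\Phi_j(z_j)-\Phi_j(z_j')|\ge3\delta>0$. We may take $z_j,z_j'\in D$. Fix a small $r$. By (T3) there are $\Omega_j=D\cap B_{r_j}(p)$, with $r^2<r_j<r$, whose boundary images have length at most $C|\log r|^{-1/2}<\delta$. For large $j$, both points lie in $\Omega_j$, and the image of one has distance at least $\delta$ from $\Phi_j(\partial\Omega_j)$. By Lemma 3,
$$\tfrac12E(\Phi_j;\Omega_j)\ge W(\Phi_j;\Omega_j)\ge4\pi-C\delta^{-1}|\log r|^{-1/2}.$$
Add the semicontinuity inequality outside $\overline{B_r(p)}$ and let $r\to0$. ∎

## 4. Local replacement

In the next lemma, $B_s$ is the disc or upper half-disc of radius $s\in[\frac12,1]$, and $S$ is the circular part of its boundary.

**Lemma 5.** *Let $d\in W^{2,2}(B_s)$ satisfy $(d,\nabla d)|_S\in W^{1,2}(S)$. There is $v=\mathcal Rd\in C^{1,1/2}\cap W^{2,2}$, linear in $d$, with $v=0$ on $B_{1/4}$, $(v,\nabla v)=(d,\nabla d)$ on $S$, and*
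$$\|v\|_{C^1}+\|v\|_{W^{2,2}}\le C\|(d,\nabla d)\|_{W^{1,2}(S)} .$$
*In a half-disc, if $d=d_x=0$ at $\pm s$, then $v=0$ on the diameter. If also $d_y=0$ at $\pm s$, then $\nabla v=0$ on the diameter.*

*Proof.* Use coordinates $z=(s-t)e^{i\phi}$. Let $f(\phi)$ and $g(\phi)$ be the values of $d$ and $\partial_td$ at $t=0$. Then $f\in W^{2,2}$ and $g\in W^{1,2}$. In a half-disc, extend $g$ continuously by constants outside $[0,\pi]$. Set
$$v=\chi(4t)\Big[f(\phi)+b(\phi)\int_{\phi-t}^{\phi}g+(1-b(\phi))\int_\phi^{\phi+t}g\Big],\qquad b(\phi)=\cos^2\frac\phi2 .$$
The boundary values and the estimate follow by differentiation. At $\phi=0,\pi$ in a half-disc, $v=\chi(4t)(f+tg)$ and $v_\phi=\chi(4t)f'$. This gives the last two claims. ∎

We apply $\mathcal R$ to vector-valued maps componentwise.

Fix a chart as in Lemma 2 and a small $\varepsilon>0$. Balls are understood to be intersected with the domain. Call a ball $B_r(p)$ in the chart *good* if:

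- $p=0$ or $r\le\varepsilon|p|$; and
- in a boundary chart, $p$ is real or $r\le\varepsilon\operatorname{Im}p$.

**Lemma 6.** *Choose $\varepsilon$, and then the chart, small enough. For each good ball there are $s\in(\frac12,1)$ and a competitor $\Psi$, equal to $\Phi$ outside $B_{sr}(p)$, with*
$$E(\Psi;B_{sr}(p))\le C\,E(\Phi;B_r(p)\setminus B_{r/2}(p))+Cr^2,\qquad |\operatorname{Area}\Psi-\operatorname{Area}\Phi|\le Cr^2 .$$
*The constant does not depend on the ball. In an interior chart, $\Psi$ is planar on $B_{r/4}(p)$.*

*Proof.* In an interior chart put $F=G=\mathrm{id}$. If $p=0$, let $n=k$ and $\ell=r^k$. Otherwise let $n=1$ and $\ell=r|p|^{k-1}$. In both cases $\ell\le r$. The rescaled map $u(\zeta)=\ell^{-1}F(\Phi(p+r\zeta))$ satisfies
$$u_\zeta=\zeta^{n-1}U ,$$
where $U$ is $DF(\Phi)V$, multiplied by $((p+r\zeta)/|p|)^{k-1}$ if $p\neq0$.

The values of $U$ lie in a fixed compact set of vectors with independent real and imaginary parts. In a small chart, $\|\nabla U\|_2\le C\varepsilon$. Let $P$ be the normal projection of $u$. Since $F\in C^{1,1}$,
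$$\eta^2:=\int_{B_1\setminus B_{1/2}}|\nabla P|^2\le C\,E(\Phi;B_r(p)\setminus B_{r/2}(p))+Cr^2 .$$

By Fubini's theorem, choose $s$ with $\|\nabla U\|_{L^2(S)}\le C\varepsilon$ and $\|\nabla P\|_{L^2(S)}\le C\eta$. In a half-disc, require also that the boundary conditions hold at $\pm s$. Put $U_0=U(s)$ and $P_0=P(s)$. Define an $n$-fold covering $\Lambda$ of a plane by $\Lambda_\zeta=\zeta^{n-1}U_0$ and $\Lambda(s)=u(s)$. For $d=u-\Lambda$ we have
$$d_\zeta=\zeta^{n-1}(U-U_0),\qquad P_0\nabla d=(P_0-P)\nabla u .$$
Since $W^{1,2}(S)$ is an algebra, $v=\mathcal Rd$ satisfies
$$\|v\|_{C^1\cap W^{2,2}}\le C\varepsilon,\qquad \|P_0v\|_{C^1\cap W^{2,2}}\le C\eta .$$

Put $\psi=\Lambda+v$. It is planar on $B_{1/4}$. For small $\varepsilon$ it is a uniform immersion on the rest of $B_s$. There its normal projection satisfies $|P_\psi-P_0|\le C|P_0\nabla v|$, so
$$|\nabla J_\psi|\le C|P_\psi\nabla^2\psi|\le C|P_0\nabla^2v|+C|P_0\nabla v|\,|\nabla^2\psi| .$$
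Hence $\|\nabla J_\psi\|_2\le C\eta$.

In a half-disc, $u$ satisfies on the diameter the linear conditions $u^j=0$ for $j\ge2$ and $\nabla u^j=0$ for $j\ge3$. So does $\Lambda$, and by Lemma 5 so does $\psi$. Since $n$ is odd, $\Lambda$ is monotone on the diameter and has the correct oriented tangent plane. The same holds for $\psi$, because $v$ is $C^1$-small and vanishes on $B_{1/4}$.

Finally put $\Psi(p+r\zeta)=G(\ell\psi(\zeta))$ on $B_{sr}(p)$. It matches $\Phi$ to first order on the circle. Its area there is at most $C\ell^2$, and its energy is at most $C\eta^2+C\ell^2$. ∎

## 5. Existence

**Lemma 7.** *Let $\Phi$ be a disk of area $a'<a$. Then*

1. *$e(a)\le E(\Phi)+8\pi$;*
2. *some $\Psi\in\mathcal C(a)$ has $W(\Psi)<W(\Phi)+4\pi$.*

*Proof.* **(1)** By Lemma 6 we can create a flat piece in $\Phi$ at arbitrarily small cost in area and energy. Likewise, flatten a round sphere near one point by cutting off its local graph function. The curvature stays bounded, so its energy is as close to $8\pi$ as we like.

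Scale the sphere so that the total area is $a$. Superpose two small flat discs, one from each surface, with matching orientations. Cut both along the same segment and reglue crosswise. The result is the connected sum, a topological disk with two new branch points. Areas and energies add, and (T5) applies.

**(2)** *Step 1: a smooth piece.* Take an interior point that is not a branch point and is an $L^2$-Lebesgue point of $\nabla\Phi$ and $\nabla^2\Phi$. Call it $0$, and let $Q$ be the quadratic Taylor polynomial there. Then
$$d_\rho=\rho^{-2}(\Phi-Q)(\rho\,\cdot)\to0\quad\text{in }W^{2,2}(B_1)\text{ as }\rho\to0 .$$
Choose $s$ by Fubini's theorem so that $\|(d_\rho,\nabla d_\rho)\|_{W^{1,2}(S)}\to0$. Replace $\Phi$ on $B_{s\rho}$ by $Q+\rho^2(\mathcal Rd_\rho)(\cdot/\rho)$.

For both the old and the new map, the gradient stays in a compact set of rank-two matrices. Their first and second derivatives converge in mean square on $B_{s\rho}$ to those of $Q$ at $0$. So $W$ changes by $o(\rho^2)$.

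The new surface contains $Q(B_{\rho/4})$. It therefore contains the graph of a fixed smooth normal-valued function $u_1$ over the disc $|x|\le r$ in the tangent plane, where $r$ is a fixed multiple of $\rho$. Here $u_1=q_1+O(|x|^3)$, with $q_1$ a quadratic form.

*Step 2: the bridge.* Choose a unit normal $\mathbf n$ with $\Delta q_1\cdot\mathbf n\ge0$. Take the tangent sphere of radius $R$ whose local graph is $u_2=q_2+O(|x|^4)$, with $q_2=-|x|^2\mathbf n/(2R)$. Fix small $t,\eta>0$ and put
$$\epsilon=tr^2,\qquad c(x)=\epsilon\operatorname{arcosh}(|x|/\epsilon)-\epsilon\log(2r/\epsilon).$$
Delete both graphs over $|x|<\epsilon$. Over $\epsilon\le|x|\le r$, replace them by the graphs of
$$\Big(1-\chi\big(\tfrac{x}{\eta r}\big)\Big)u_1+\chi\big(\tfrac xr\big)c\,\mathbf n,\qquad 
\Big(1-\chi\big(\tfrac{x}{\eta r}\big)\Big)u_2-\chi\big(\tfrac xr\big)c\,\mathbf n .$$
Translate the modified sphere by $-2\epsilon\log(2r/\epsilon)\mathbf n$. Over $|x|\le\eta r/2$ the two sheets now form one catenoid, on which $H=0$. We obtain a competitor $\Psi$.

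*Step 3: the energy.* As $r\to0$, we have $r^{-2}u_i(ry)\to q_i(y)$ and $r^{-2}c(ry)\to t\log|y|$, smoothly on $\eta/2\le|y|\le1$. A graph $u$ with slope $O(r)$ and bounded Hessian has Willmore density $\frac14|\Delta u|^2+O(r^2)$.

For $y\neq0$ let $g=\Delta(\chi\log|y|)$. It is supported in $\frac12\le|y|\le1$, and $\int g=-2\pi$. Expanding the squares,
$$\begin{aligned}
\frac4{r^2}\big(W(\Psi)-W(\Phi)-4\pi\big)&=2t\,(\Delta q_1-\Delta q_2)\cdot\mathbf n\int g+2t^2\int g^2+O(\eta^2)+o(1)\\
&\le-\frac{8\pi t}{R}+Ct^2+C\eta^2+o(1).
\end{aligned}$$
Choose $t$, then $\eta$, then $r$ small. The right-hand side is then negative, uniformly for $R$ in a compact interval around $\sqrt{(a-a')/4\pi}$. The area of $\Psi$ is continuous in $R$ and equals $a'+4\pi R^2+o(1)$. So it equals $a$ for some $R$ in that interval. ∎

**Proof of Theorem A.** Apply Lemma 4 to a minimising sequence. If the limit had area $a'<a$, then $W(\Phi)+4\pi\le\inf_{\mathcal C(a)}W$, contradicting Lemma 7(2). So $\Phi\in\mathcal C(a)$, and it is a minimiser. ∎

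**Proof of Theorem B.** The inequality is Lemma 7(1). Apply Lemma 4 to a minimising sequence. If $a'=a$, the limit is a minimiser. Otherwise
$$e(a')+8\pi\le E(\Phi)+8\pi\le e(a)\le e(a')+8\pi ,$$
so equality holds throughout. ∎

## 6. Regularity

**Proof of Theorem C.** Let $\mathcal F\in\{W,E\}$ be the energy minimised. We first show that, near the centre of any chart,
$$W(\Phi;B_r(p))\le Cr^{2\alpha}. \tag{9}$$
This is trivial if $\Phi$ is harmonic, so in Steps 1 and 2 assume that it is not.

*Step 1: comparison.* Choose disjoint closed discs $D_1,D_2\subset D$ without branch points, and test functions $\xi_i$ supported inside $D_i$ with $\int\nabla\Phi\cdot\nabla\xi_i\neq0$. A small chart misses one of the $D_i$. Let $\Psi$ be given by Lemma 6. Adding $t\xi_i$, for a suitable $|t|\le Cr^2$, restores the area $a$ and changes $\mathcal F$ by $O(r^2)$. If $\Phi$ minimises in $\mathcal C(a)$, it follows that
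$$\mathcal F(\Phi)\le\mathcal F(\Psi)+Cr^2 . \tag{10}$$

The same holds for a minimiser in $\mathcal C^*(a)$. Choose $D_i$ so that Lemma 5 applies on it after rescaling. There $\Phi-\mathcal R\Phi$ is $C^1$ and vanishes to first order on $\partial D_i$, so it is a $C^1\cap W^{2,2}$ limit of test functions. Before correcting the area, we may therefore make the map $C^{1,1/2}$ on $D_i$ at arbitrarily small cost. Away from the interior branch points, the competitor is then a $C^1$ immersion with locally Hölder Beltrami coefficient. By (T5), its reparametrisation lies in $\mathcal C^*(a)$.

In a small chart, the integrals of $K$ for $\Phi$ and $\Psi$ differ by less than $2\pi$, by (1) and Lemma 6. By (G2) they are equal. So (10) holds for $E$ in either case, and Lemma 6 gives, on good balls,
$$E(\Phi;B_{r/2}(p))\le C\,E(\Phi;B_r(p)\setminus B_{r/2}(p))+Cr^2 .$$

*Step 2: hole filling.* Assume $C\ge1$, define $\alpha$ by $4^{-\alpha}=C/(C+1)$, and put
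$$M(p,r)=r^{-2\alpha}\big(E(\Phi;B_r(p))+2r^2\big).$$
Adding $C\,E(\Phi;B_{r/2}(p))$ to both sides above gives $M(p,r/2)\le M(p,r)$. Hence $M(p,t)\le4M(p,r)$ whenever $t\le r$ and $B_r(p)$ is good. In particular $M(0,\cdot)$ is bounded.

In an interior chart, put $p'=0$. In a boundary chart, first treat real $p$ with $p'=0$, and then all other $p$ with $p'=\operatorname{Re}p$. In each case the bound at $p'$ gives a bound at $p$. Indeed, if $r\ge\varepsilon|p-p'|$, then $B_r(p)\subset B_{(1+1/\varepsilon)r}(p')$. Smaller radii are covered because the ball of radius $\varepsilon|p-p'|$ about $p$ is good. This proves (9).

*Step 3: Hölder continuity.* We have $V_{\bar z}=\frac14z^{1-k}\Delta\Phi$, so $|V_{\bar z}|\le C|H|e^\lambda$. In an interior chart, (9) and (T4) give $V\in C^{0,\alpha}$.

In a boundary chart, $Z=T(\sigma)^{-1}V$ satisfies $|Z_{\bar z}|\le C(|H|e^\lambda+1)$. By Lemma 2, each component of $Z$ is real or imaginary on $I$. Schwarz reflection and (T4) again give $V\in C^{0,\alpha}$. Since $\Phi_z=z^{k-1}V$, and $J$ is a smooth function of $V$, the regularity claims follow.

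*Step 4: the equation.* If $H=0$, take $c=0$. Otherwise apply the Lagrange multiplier rule to $\Phi+t\xi+t'\xi_1$. By Step 3 and (T5), the members of this family with area $a$ reparametrise into the relevant class. By (G2) and continuity, $E-4W$ is constant on the family. ∎

## 7. The counterexamples

### Proof of Theorem D(1): loss of area

Apply the construction of Lemma 7(1) to the flat unit disc. It gives disks in $\mathcal C^*(a)$ with $E$ arbitrarily close to $8\pi$. It remains to show that no $\Phi\in\mathcal C(a)$ has $E\le8\pi$.

First, $W(\Phi)>3\pi$. Otherwise Lemma 3 keeps $\Phi$ within distance $4$ of $\Gamma$. With $\Gamma$ centred at the origin, this gives $|\Phi|\le5$. Then (4) with $\psi=\Phi$ gives $2a\le2\pi+10\sqrt{3\pi a}$, which is false for $a\ge80\pi$.

Now suppose $E(\Phi)\le8\pi$. Then $\int K\,d\mu=2W-E/2>2\pi$. Since $\kappa=\pm2\pi$, formula (8) forces $\int K\,d\mu\ge4\pi$. By (1), $A^\circ=0$. Hence, away from the branch points,
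$$(e^{-2\lambda}\Phi_z)_z=e^{-2\lambda}(\Phi_{zz})^\perp=0 .$$
The components of $e^{-2\lambda}\Phi_z$ normal to the plane of $\Gamma$ are thus antiholomorphic. They vanish on a boundary arc, hence everywhere. So $\Phi$ is planar, contradicting $\int K\,d\mu\ge4\pi$. ∎

For the remaining examples, note a consequence of (1), (G2) and (G3):
$$\text{two disks with the same data and with }E<2\pi\text{ have the same direction and the same }\textstyle\int K\,d\mu. \tag{11}$$

### Proof of Theorem D(2): a boundary branch point

Take a smooth Jordan domain $O$ in the upper half-plane whose boundary contains an interval around $0$. Identify it conformally with $D$. The map
$$X(z)=(z^3,\delta z^{10})\in\mathbb C^2$$
is injective on $\mathbb C$. Near $0$, its boundary curve is $s\mapsto(s,\delta|s|^{10/3})$, and its tangent planes are the complex lines of slope $\frac{10}3\delta s|s|^{4/3}$. So its data are $C^2$. Fix $\delta>0$ with $E(X)<2\pi$.

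*Step 1: $X$ is the unique minimiser of $\mathcal F\in\{W,E\}$ for its data, among disks of any area.* Suppose $\mathcal F(\Psi)\le\mathcal F(X)$. Using (11) if $\mathcal F=E$, we get $W(\Psi)\le W(X)=0$. So $\Psi_y-i\Psi_x$ is harmonic. Its trace vanishes because the boundary planes are complex lines. Hence $\Psi=(v,w)$ is holomorphic.

The identity $w^3=\delta^3v^{10}$ holds on the boundary, hence everywhere. Then $\zeta=w/(\delta v^3)$ satisfies $\zeta^3=v$. So $\zeta$ is holomorphic, continuous up to the boundary, and $\Psi=X\circ\zeta$. By the argument principle, $\zeta$ is a conformal map onto $O$.

*Step 2: making the area adjustable.* Let $M$ be a Möbius transformation of $\mathbb R^4$ close to the identity, whose pole is finite and lies off some affine tangent plane of $X$. Then $Y=M\circ X$ is not a minimal surface, $E(Y)<2\pi$, and $M(\infty)$ is far away.

Suppose $\Psi$ has the data of $Y$ and $\mathcal F(\Psi)\le\mathcal F(Y)$. Then $W(\Psi)<\pi$. By (G3), $\Psi$ has the same direction as $Y$. By Lemma 3, it avoids $M(\infty)$. Both $\int|A^\circ|^2d\mu$ and $N$ are Möbius invariant, so (1) and (8) give
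$$\mathcal F(M^{-1}\circ\Psi)-\mathcal F(X)=\mathcal F(\Psi)-\mathcal F(Y)\le0 .$$
By Step 1, $Y$ is the unique minimiser for its data, up to conformal reparametrisation. It has a boundary branch point. Put $a=\operatorname{Area}Y$.

*Step 3: the infimum over $\mathcal C^*(a)$ is the same.* Flatten the data of $X$ with $F(0)=0$ and $DF(0)=\mathrm{Id}$. Then $d=F\circ X-(z^3,0)$ satisfies $|\nabla^jd|\le C|z|^{6-j}$ for $j\le2$. On $|z|<r$, replace $X$ by $G\circ u$, where
$$u=\big(z^3+r^3z\,\chi(2z/r),\,0\big)+(1-\chi(z/r))\,d .$$
The linear boundary conditions and monotonicity are preserved. For small $r$, the new map is a $C^{1,1}$ immersion except at the interior branch point $i\sqrt{r^3/3}$. The Gauss map of $u$ is constant on $|z|<r/2$ and has gradient $O(r^2)$ elsewhere. So the area and the energies converge to those of $X$ as $r\to0$.

Compose with $M$. Since $Y$ is not harmonic, we can correct the area as in Section 6. By (T5) we obtain disks in $\mathcal C^*(a)$ whose energies tend to $\mathcal F(Y)$. By uniqueness, this infimum is not attained in $\mathcal C^*(a)$. ∎

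### Proof of Theorem D(3): the equation at a branch point

On $D$, consider
$$\Phi(z)=\frac{(\bar z^2,\ \delta z\bar z^2)}{1+\delta^2|z|^2}\in\mathbb C^2 .$$
This is the inversion of the complex curve $(z^{-2},\delta z^{-1})$. It is conformal, its only branch point is $0$, and its boundary curve is simple and analytic. The map $\Phi_z/z$ is within $O(\delta)$ of a nonzero constant in Lipschitz norm. So $J$ is Lipschitz, and $E(\Phi)<2\pi$ for small $\delta>0$.

*The map $\Phi$ is a minimiser.* Let $K^\perp=2A^\circ_{11}\wedge A^\circ_{12}$ be the normal curvature. Wintgen's inequality $|A^\circ|^2\ge2|K^\perp|$ is immediate from this formula. Equality holds for complex curves and is preserved by inversion. With a suitable orientation of $\mathbb R^4$, we thus have $|A^\circ|^2=2K^\perp$ on $\Phi$.

Let $\Psi$ have the same data and $E(\Psi)\le E(\Phi)$. By (11), the two disks have the same direction and the same $\int K\,d\mu$. The integral $\int K^\perp d\mu$ is determined modulo $2\pi$ by the holonomy of the normal planes along $\Gamma$. For both disks it has modulus less than $\pi$, so it also agrees. By (1),
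$$E(\Psi)\ge\int(4K^\perp+2K)\,d\mu=E(\Phi).$$

*The equation fails.* Direct computation gives $H=(0,\delta/z)+O(1)$. As usual, the distribution $\pi_{\vec n}\nabla H$ means $\nabla H-(\nabla\pi_{\vec n})H$. The field in (3) is therefore $-2\nabla H+O(1/|z|)$. Test its divergence against $t\,\xi(z/t)$ and let $t\to0$. The limit is
$$-2\int(0,\delta/z)\cdot\Delta\xi .$$
This is nonzero for some test function $\xi$, because $1/z$ is not harmonic across $0$. So (3) fails in $\mathcal D'(D)$ for every $c$. ∎
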